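\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\join}{\lor}
\newcommand{\meet}{\land}

\title[The Cyclic Flat Axioms]{A Short Proof of the Cyclic Flat Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The cyclic flats of a matroid are the flats whose restrictions have
  no isthmuses.  Sims, and later Bonin and de Mier, determined which
  ranked collections of sets are the cyclic flats of a matroid.  We
  give a short proof of their theorem directly from the definition of
  a matroid by independent sets.  The proof has a single counting
  step, and it identifies all cyclic flats at once, as the sets $A$
  that are the unique minimizer of $X\mapsto r(X)+|A-X|$.  It also
  shows that the lattice property need not be assumed.
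\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}


A set in a matroid is \emph{cyclic} when each of its elements lies in
a circuit within the set, or, equivalently, when deleting any one
element leaves its rank unchanged.  A matroid on a given ground set
can be recovered from its cyclic flats and their ranks~\cite{affine}.
Sims~\cite{simsthesis} and, independently, Bonin and de
Mier~\cite[Theorem~3.2]{bdm} found four conditions that characterize
these data.  This paper gives a simpler proof of that axiom scheme.

The proof in~\cite{bdm} constructs the circuits and has seven steps,
three of them inductions.  Sims instead gives a formula for the rank
function and verifies the rank axioms.  The extensions to polymatroids
by Csirmaz~\cite{csirmaz} and to modular lattices by Alfarano and
Degen~\cite{latroids} start from versions of her formula.  So do we,
but we work with the sets at which the minimum in the formula is
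attained.  Three observations about these sets, each proved in a few
lines, give the whole theorem.  Section~\ref{sec:axioms} contains the
proof, followed by a comparison with the earlier ones.
Section~\ref{sec:cons} records some consequences.

Our notation is that of~\cite{oxley}.  A matroid on a finite set $S$
is a nonempty collection of \emph{independent} sets, closed under
taking subsets, such that for each $A\subseteq S$ the maximal
independent subsets of $A$ have a common size, the \emph{rank} of $A$
(see~\cite[Section~39.1]{schrijver}).  If a collection $\mc{Z}$ of
sets is a lattice under inclusion, then $\join$ and $\meet$ denote its
operations, and $0_{\mc{Z}}$ and $1_{\mc{Z}}$ its least and greatest
members.  Thus $X\join Y\supseteq X\cup Y$ and
$X\meet Y\subseteq X\cap Y$, and either inclusion may be proper.


\section{The Axiom Scheme}\label{sec:axioms}


We begin with the standard facts that lead to the axioms.  Let $X$ and
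$Y$ be cyclic flats of a matroid $M$ with rank function $r$.  Each
element of $\cl(X\cup Y)$ lies in a circuit within this flat, so
$\cl(X\cup Y)$ is the least cyclic flat that contains $X$ and $Y$.
Let $W$ be the union of the circuits in the flat $X\cap Y$.  An
element of $\cl(W)-W$ would lie in such a circuit, so $W$ is a flat;
hence it is the greatest cyclic flat contained in $X$ and $Y$.  The
cyclic flats therefore form a lattice, and its least member,
$\cl(\emptyset)$, has rank~$0$.  The elements of $(X\cap Y)-W$ are
isthmuses of $M|(X\cap Y)$, so $r(X\cap Y)=r(W)+|(X\cap Y)-W|$.  This
turns the semimodular inequality for $X$ and $Y$ into (Z3) below.
Finally, if $X\subsetneq Y$ and $e\in Y-X$, then
$r(X)<r(Y)=r(Y-e)<r(X)+|Y-X|$.

\begin{thm}[Sims; Bonin and de Mier]\label{thm:axioms}
  Fix a finite set $S$, a collection $\mc{Z}$ of its subsets, and a
  function $r:\mc{Z}\to\mathbb{Z}$.  Some matroid on $S$ has $\mc{Z}$
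  as its set of cyclic flats, with each $X\in\mc{Z}$ having rank
  $r(X)$, exactly when the following conditions hold:
  \begin{itemize}
  \item[(Z0)] inclusion makes $\mc{Z}$ a lattice;
  \item[(Z1)] $r(0_{\mc{Z}})=0$;
  \item[(Z2)] if $X,Y\in\mc{Z}$ and $X\subsetneq Y$, then
    $0<r(Y)-r(X)<|Y-X|$;
  \item[(Z3)] if $X,Y\in\mc{Z}$, then
    $$r(X)+r(Y)\geq r(X\join Y)+r(X\meet Y)+|(X\cap Y)-(X\meet Y)|.$$
  \end{itemize}
\end{thm}

\begin{proof}
  Necessity was shown above, so suppose that (Z0)--(Z3) hold.  For
  $A\subseteq S$ and $X\in\mc{Z}$, put
  $$f_A(X)=r(X)+|A-X| \qquad\text{and}\qquad
  \rho(A)=\min_{X\in\mc{Z}}f_A(X).$$
  Call a set $X\in\mc{Z}$ \emph{optimal for $A$} if $f_A(X)=\rho(A)$.

\begin{quote}
  {\bf (\ref{thm:axioms}.1)} If $X$ is optimal for $A$, then
  $f_A(X\join Y)\leq f_A(Y)$ for all $Y\in\mc{Z}$.  In particular,
  joins of optimal sets for $A$ are optimal for $A$.
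\end{quote}

\begin{proof}[Proof of (\ref{thm:axioms}.1).]
  We have
  \begin{align*}
    |A-X|+|A-Y| &= |A-(X\cup Y)|+|A-(X\cap Y)|\\
    &\geq |A-(X\join Y)|+|A-(X\meet Y)|-|(X\cap Y)-(X\meet Y)|.
  \end{align*}
  Adding (Z3) gives $f_A(X)+f_A(Y)\geq f_A(X\join Y)+f_A(X\meet Y)$,
  and $f_A(X\meet Y)\geq f_A(X)$ since $X$ is optimal.
\end{proof}

\begin{quote}
  {\bf (\ref{thm:axioms}.2)} If $A\in\mc{Z}$, then $A$ is the only
  optimal set for $A$.
\end{quote}

\begin{proof}[Proof of (\ref{thm:axioms}.2).]
  Let $X$ be optimal for $A$.  With $Y=A$, (\ref{thm:axioms}.1) reads
  $r(X\join A)\leq r(A)$, so $X\subseteq A$ by the first inequality in
  (Z2).  Also, $f_A(X)\leq f_A(A)$ reads $|A-X|\leq r(A)-r(X)$, so
  $X=A$ by the second.
\end{proof}

The last observation uses none of the axioms.

\begin{quote}
  {\bf (\ref{thm:axioms}.3)} For $e\in S-A$, the difference
  $\rho(A\cup e)-\rho(A)$ is $0$ or $1$, and these statements are
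  equivalent:
  \begin{itemize}
  \item[(a)] the difference is $0$;
  \item[(b)] $e$ is in some optimal set for $A$;
  \item[(c)] $e$ is in every optimal set for $A\cup e$.
  \end{itemize}
\end{quote}

\begin{proof}[Proof of (\ref{thm:axioms}.3).]
  We get $f_{A\cup e}$ from the integer-valued function $f_A$ by
  adding $1$ at the sets that omit $e$.  If (b) holds, then the
  minimum stays the same and is now attained only at sets that contain
  $e$, so (a) and (c) hold.  If (b) fails, then the minimum rises by
  $1$ and the optimal sets for $A$, which omit $e$, still attain it,
  so (a) and (c) fail.
\end{proof}

  Call $I\subseteq S$ independent if $\rho(I)=|I|$.  By (Z1) and (Z2),
  $\rho(\emptyset)=0$.  Since each added element raises $\rho$ by $0$
  or $1$, the empty set and all subsets of independent sets are
  independent.  Let $I$ be a maximal independent subset of $A$.  By
  (\ref{thm:axioms}.3), each element of $A-I$ is in an optimal set for
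  $I$.  So the join $T$ of all optimal sets for $I$ contains $A-I$,
  and $T$ is optimal for $I$ by (\ref{thm:axioms}.1).  Hence
  $$|I|=\rho(I)\leq\rho(A)\leq f_A(T)=f_I(T)=|I|.$$
  Thus we have a matroid, and $\rho$ is its rank function.

  By (a)$\Leftrightarrow$(b), a set $A$ is a flat if and only if every
  optimal set for $A$ is contained in $A$.  By
  (a)$\Leftrightarrow$(c), applied to $A-e$ for each $e\in A$, it is
  cyclic if and only if every optimal set for $A$ contains $A$.  So
  $A$ is a cyclic flat if and only if $A$ is the only optimal set for
  $A$.  Optimal sets belong to $\mc{Z}$, so by (\ref{thm:axioms}.2)
  this happens exactly when $A\in\mc{Z}$, and then
  $\rho(A)=f_A(A)=r(A)$.
\end{proof}

The closest earlier proofs are that of Sims~\cite[Chapter~3,
Theorem~2.2]{simsthesis}, for which we rely on the outline
in~\cite{bdm}, and that of Csirmaz~\cite[Section~4]{csirmaz}.  The
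function $\rho$ is due to Sims, and (\ref{thm:axioms}.2) is equivalent
to her inequality $r(A)<r(X)+|A-X|$ for distinct $A,X\in\mc{Z}$.  That
a cyclic flat equals any set that is optimal for it is also shown
in~\cite{csirmaz}.  Bonin, Chun, and Fife~\cite{natural} proved that,
in a given polymatroid, the optimal cyclic flats for a set form a
sublattice; here we obtain closure under joins from the axioms, before
there is a matroid, and use it to produce one.  Covering $A-I$ by a
single optimal set adapts the classical argument of
Edmonds~\cite{edmonds} for matroids induced by submodular functions.

What is new is the verification.  Even when specialized to matroids,
the proof in~\cite{csirmaz} needs two separate calculations with (Z3).
The first proves that $\rho$ is semimodular, by comparing optimal sets
for two different sets $A$ and $B$ through an inequality in four sets;
the theorem that the rank axioms define a matroid is then needed.  The
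second yields Sims's inequality.  Further arguments show in turn that
$\rho$ extends $r$, that all cyclic flats are in $\mc{Z}$, that the
members of $\mc{Z}$ are flats, and that they are cyclic.  In the proof
above, semimodularity of $\rho$ is never checked and the rank axioms
are not used.  Property (Z3) enters only in (\ref{thm:axioms}.1),
where $A$ is fixed and the count is inclusion--exclusion.  That one
statement gives both the matroid and Sims's inequality, and the four
further arguments become the single equivalence in the last paragraph
of the proof.

Sims allows $S$ to be infinite, working with independence spaces of
finite rank, and it is noted in~\cite{bdm} that the theorem holds in
that setting whenever $S-1_{\mc{Z}}$ is finite.  Our proof covers this
case, with $f_A$ allowed to take the value $\infty$.  Indeed, $\rho$
is bounded by $r(1_{\mc{Z}})+|S-1_{\mc{Z}}|$, so independent sets have
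bounded size.  By (Z2), chains in $\mc{Z}$ have bounded length, so $T$
is a join of finitely many optimal sets.  The two quantities cancelled
in (\ref{thm:axioms}.1), namely $|(X\cap Y)-(X\meet Y)|$ and $f_A(X)$,
are finite, by (Z3) and by optimality.


\section{Two Consequences}\label{sec:cons}


The proof of sufficiency treats $X\join Y$ and $X\meet Y$ merely as an
upper bound and a lower bound.  Consequently, one can construct a
matroid from its cyclic flats without first checking that they form a
lattice.

\begin{cor}\label{cor:nolattice}
  Let $\mc{Z}$ be a nonempty collection of subsets of a finite set
  $S$, and let $r:\mc{Z}\to\mathbb{Z}$ have least value $0$ and
  satisfy \emph{(Z2)}.  Suppose that for all $X,Y\in\mc{Z}$ there are
  $U,L\in\mc{Z}$ with $X\cup Y\subseteq U$, $L\subseteq X\cap Y$, and
  $$r(X)+r(Y)\geq r(U)+r(L)+|(X\cap Y)-L|.$$
  Then $\mc{Z}$ is the set of cyclic flats of a matroid on $S$, and
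  $r$ gives their ranks.
\end{cor}

\begin{proof}
  For each pair $X,Y$, choose such sets $U$ and $L$ and denote them by
  $X\join Y$ and $X\meet Y$.  The proof of Theorem~\ref{thm:axioms}
  then applies, with $T$ formed by applying $\join$ to the optimal
  sets one at a time, in any order.
\end{proof}

We end by noting that the realization theorem of~\cite[Section~2]{bdm}
also follows quickly.  The construction is the one given there, and
the first assertion goes back to Sims~\cite{sims}.  A matroid is
\emph{fundamental transversal} if it has a basis $B$ such that $B\cap
F$ spans $F$ for each cyclic flat $F$.  It is classical that such a
matroid and its dual are transversal (see~\cite{affine,bkm}).

\begin{cor}
  Each finite lattice $\mc{L}$ is isomorphic to the lattice of cyclic
  flats of a matroid.  The matroid can be taken to be fundamental
  transversal, and so both transversal and cotransversal.
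\end{cor}

\begin{proof}
  For $z\in\mc{L}$, take a new element $s_z$ and put
  $$V_z=\{y\in\mc{L}: y\not\geq z\},\qquad
  F_z=V_z\cup\{s_x: x\leq z\},\qquad r(F_z)=|V_z|.$$
  Since $F_x\subseteq F_z$ exactly when $x\leq z$, the sets $F_z$ form
  a lattice isomorphic to $\mc{L}$, and (Z1) is clear.  If $x<z$, then
  $x\in V_z-V_x$ and $s_z\in F_z-F_x$, which gives (Z2).  Equality
  holds in (Z3) since $V_{x\join z}=V_x\cup V_z$ and
  $(F_x\cap F_z)-F_{x\meet z}=(V_x\cap V_z)-V_{x\meet z}$.
  Theorem~\ref{thm:axioms} now gives a matroid on $F_1$, where $1$ is
  the greatest element of $\mc{L}$.  Let $B=V_1$.  We have
  $f_B(F_z)=|B|$ for all $z$, so $B$ is independent.  As
  $|B\cap F_z|=r(F_z)$, the set $B\cap F_z$ spans $F_z$; the case
  $z=1$ shows that $B$ is a basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{latroids} G.~N.~Alfarano and S.~Degen, Latroids on Young's
  lattice, arXiv:2611.15501 (2026).

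\bibitem{natural} J.~E.~Bonin, C.~Chun, and T.~Fife, The natural
  matroid of an integer polymatroid, arXiv:2209.03786 (2022).

\bibitem{bkm} J.~E.~Bonin, J.~P.~S.~Kung, and A.~de Mier,
  Characterizations of transversal and fundamental transversal
  matroids, arXiv:1009.3435 (2010).

\bibitem{bdm} J.~E.~Bonin and A.~de Mier, The lattice of cyclic flats
  of a matroid, \emph{Ann. Comb.} \textbf{12} (2008) 155--170;
  arXiv:math/0505689.

\bibitem{affine} T.~H.~Brylawski, An affine representation for
  transversal geometries, \emph{Studies in Appl. Math.} \textbf{54}
  (1975) 143--160.

\bibitem{csirmaz} L.~Csirmaz, Cyclic flats of a polymatroid,
  \emph{Ann. Comb.} \textbf{24} (2020) 637--648; arXiv:1910.05756.

\bibitem{edmonds} J.~Edmonds, Submodular functions, matroids, and
  certain polyhedra, in: \emph{Combinatorial Structures and Their
    Applications} (Gordon and Breach, New York, 1970) 69--87.

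\bibitem{oxley} J.~G.~Oxley, \emph{Matroid Theory}, second edition
  (Oxford University Press, Oxford, 2011).

\bibitem{schrijver} A.~Schrijver, \emph{Combinatorial Optimization:
    Polyhedra and Efficiency} (Springer, Berlin, 2003).

\bibitem{sims} J.~A.~Sims, An extension of Dilworth's theorem,
  \emph{J. London Math. Soc.} (2) \textbf{16} (1977) 393--396.

\bibitem{simsthesis} J.~A.~Sims, \emph{Some Problems in Matroid
    Theory} (doctoral thesis, University of Oxford, 1980).

\end{thebibliography}

\end{document}
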